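# Information Embedding and Distributed Control: the Exact Tradeoff and the Price of Finite Blocklength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an encoder that spends limited power to alter a white Gaussian host, so that a noisy observer can both decode a message and estimate the altered host. Grover, Wagner and Sahai bounded the tradeoff between rate, power and distortion, and showed that their bounds meet at zero distortion. We determine the entire tradeoff by an explicit formula, and show that linear control combined with dirty-paper coding is optimal at every rate and distortion. We then find how fast the optimal weighted cost approaches its limit with the blocklength $m$. Unless a linear strategy is asymptotically optimal, the excess cost is asymptotic to an explicit positive constant times $\sqrt{\ln m/m}$. At rate zero, this gives the second term of the optimal cost of the $m$-dimensional Witsenhausen counterexample for all problem parameters.

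## I. Introduction

The problem studied here belongs to both information theory and distributed control. Grover, Wagner and Sahai [1] posed it as a Gaussian counterpart of the embedding problem of Sumszyk and Steinberg [2]. With no message to send, it is the vector version [4] of Witsenhausen's counterexample [3].

The main theorem of [1] is a lower bound on the distortion $MMSE(P,R)$ attainable with power $P$ at rate $R$. At zero distortion it is matched by the strategy of [4], which combines linear control with Costa's dirty-paper coding [5]. Elsewhere a gap remains, and the journal version [6] determines the weighted cost at general rates within a factor of $16$. Choudhuri and Mitra [7] characterized the limiting tradeoff at rate zero (we rely on the account of their work in [8]).

We first close the gap at all rates. Theorems 1 and 2 give $MMSE(P,R)$ exactly. The case $R=0$ of Theorem 2 is due to [7], and the case of zero distortion to [1]. To our knowledge, the converse is new when rate and distortion are both positive.

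The control problem is originally posed in finite dimension, where less is known. Grover, Park and Sahai [9] determined the optimal cost in each dimension within a constant factor. Lu and Li [10] recently found the exact parameter region in which linear strategies are optimal in dimension one. Theorem 3 determines the excess of the $m$-dimensional cost over its limit, including the leading constant. At rate zero, the excess vanishes for every $m$ in the region of Lu and Li, and has order exactly $\sqrt{\ln m/m}$ outside it. The scalar problem outside that region remains open.

The converse of Theorem 3 tests a code on a slightly worse channel. This idea is used in [9], and by Kochman, Ordentlich and Polyanskiy [11] to prove a $1/\sqrt m$ lower bound in joint source-channel coding. A term of order $\sqrt{\ln m/m}$ also occurs in channel coding under a long-term power constraint [12]. What yields the sharp constant here is a stability estimate, which identifies the best decoder of every nearly optimal code.

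## II. Problem Statement

The host is $S=\sigma G$, where $\sigma>0$ and $G\sim\mathcal N(0,I_m)$. The message $M$ is uniform on $\lceil 2^{mR}\rceil$ values and independent of $G$. The encoder maps $(M,S)$ to $X=S+U$. The decoder observes $Y=X+Z$, where $Z\sim\mathcal N(0,I_m)$ is independent of $(M,G,X)$. It outputs $\widehat M$ and $\widehat X$, and we put $\epsilon_m=\Pr(\widehat M\ne M)$.

We write $|\cdot|$ for the Euclidean norm, and for random vectors
$$\langle A,B\rangle=\tfrac1m\mathbb E[A\cdot B],\qquad \|A\|^2=\langle A,A\rangle,\qquad \widetilde A=A-\mathbb E[A\mid Y].$$
The rate $R$ is in bits, and $r=2^{2R}$. All other information quantities are in nats.

As in [1], $MMSE(P,R)$ is the infimum of $\limsup_m\|X-\widehat X\|^2$ over sequences of codes with $\epsilon_m\to0$ and $\mathbb E[|U|^2\mid M]\le mP$. For a weight $k>0$, the optimal costs are
$$J_m(R)=\inf_{\epsilon_m\le m^{-1/2}}\left\{k^2\|U\|^2+\|X-\widehat X\|^2\right\},\qquad J_\infty(R)=\inf_{P\ge r-1}\left\{k^2P+MMSE(P,R)\right\}.$$
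At $R=0$ the constraint on $\epsilon_m$ is vacuous, and $J_m(0)$ is the optimal cost of the $m$-dimensional Witsenhausen counterexample.

To an encoder of finite power we attach the numbers
$$T_X=\|Y\|^2,\qquad e_X=\|\widetilde G\|^2,\qquad D_X=\|\widetilde X\|^2=\|\widetilde Z\|^2,\qquad r_X=\exp\left(\tfrac2m I(M;Y)\right).$$
Every decoder has distortion at least $D_X$. Fano's inequality gives
$$\ln(r/r_X)\le \epsilon_m\ln r+(2\ln 2)/m. \tag{1}$$
The letter $K$ denotes constants that do not depend on $m$.

## III. Main Results

### A. The lower bound on $MMSE(P,R)$

For $c\ge0$ and $1\le r\le 1+N$, define
$$\psi_r(c,N)=\frac1{1+N}\left(c\sqrt{\frac r{1+N+c^2}}-\sqrt{N(1+N-r)}\right).$$

**Theorem 1.** Reliable communication at rate $R$ requires $P\ge r-1$. For such $P$,
$$MMSE(P,R)\ \ge\ \Phi(P,R):=\min_{\substack{c\ge0\\ (\sigma-c)^2\le P+1-r}}\Big(\psi_r\big(c,\,P-(\sigma-c)^2\big)^+\Big)^2. \tag{2}$$

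**Corollary 1.** In the vector Witsenhausen problem of any dimension $m$, every strategy with $\|U\|^2\le P$ has distortion at least $\Phi(P,0)$.

*Proof of Theorem 1 and Corollary 1.* Fix an encoder, and put $c=\langle X,G\rangle$ and $N=\|X-cG\|^2$. Then $\|U\|^2=(\sigma-c)^2+N$ and $T_X=1+N+c^2$.

We begin with the data-processing argument of [1]. Since $M$ and $G$ are independent,
$$I(M;Y)+I(G;Y)\le I(M,G;Y)\le I(X;Y)\le \tfrac m2\ln T_X.$$
The Gaussian maximum-entropy bound gives $I(G;Y)\ge-\frac m2\ln e_X$. Therefore
$$e_X\ge r_X\exp\left(-\tfrac2mI(X;Y)\right)\ge r_X/T_X. \tag{3}$$

Next we convert this bound on the error in $G$ into a bound on the error in $X$. The residuals of linear estimation,
$$G^\circ=G-\frac c{T_X}Y,\qquad X^\circ=X-\frac{T_X-1}{T_X}Y,$$
satisfy
$$g:=\|G^\circ\|^2=\frac{1+N}{T_X},\qquad \langle X^\circ,G^\circ\rangle=\frac c{T_X},\qquad \|X^\circ\|^2=\frac{N+c^2}{T_X}.$$
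Hence $H=(1+N)X^\circ-cG^\circ$ is orthogonal to $G^\circ$, and $\|H\|^2=N(1+N)$. Also $e_X\le g$, so (3) gives $r_X\le1+N$.

Because $\widetilde G$ is orthogonal to functions of $Y$, we have $\langle G^\circ,\widetilde G\rangle=e_X$ and $\langle X^\circ,\widetilde G\rangle=\langle\widetilde X,\widetilde G\rangle$. Thus
$$ce_X=(1+N)\langle\widetilde X,\widetilde G\rangle-\Big\langle H,\ \widetilde G-\frac{e_X}gG^\circ\Big\rangle,\qquad \Big\|\widetilde G-\frac{e_X}gG^\circ\Big\|^2=e_X-\frac{e_X^2}g.$$
Apply Cauchy–Schwarz to both inner products and divide by $\sqrt{e_X}>0$:
$$(1+N)\sqrt{D_X}\ \ge\ |c|\sqrt{e_X}-\sqrt{N(1+N-T_Xe_X)}.$$
The right side is nondecreasing in $e_X$. By (3),
$$D_X\ge\big(\psi_{r_X}(|c|,N)^+\big)^2. \tag{4}$$

Now $(\sigma-|c|)^2+N\le P$, and $\psi_r^+$ is nonincreasing in $N$. At rate zero $r_X=1$, so (4) proves Corollary 1.

*The case of nonzero rate.* Along a reliable sequence of codes, $r_X\to r$ by (1) and $I(M;Y)\le H(M)$. Pass to a subsequence along which $(|c|,N)$ converges. The limit has $N\ge r-1$, so $P\ge r-1$. Continuity in (4) gives (2). ∎

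The gain over [1] comes from using both $Y$ and $\mathbb E[X\mid Y]$ to estimate the host. The bound of [1] uses only a multiple of $\widehat X$.

### B. The upper bound and the tightness at every distortion

We use the strategy of [1], [4] in a spherical form, whose finite-length behavior will be needed later. Related spherical constructions appear in [13], [14]. The dependence between codewords created by the encoder's choice is also treated in [6], [14].

The strategy has a codeword amplitude $a$ and a residual amplitude $w$. They range over
$$\mathcal A=\{(a,w)\in[0,\infty)^2:\ 1+a^2+w^2\ge r(1+w^2)\}.$$
For $(a,w)\in\mathcal A$, put
$$T=1+a^2+w^2,\qquad s=\sqrt{r(1+w^2)/T},\qquad \tau=\sqrt{1-s^2},\qquad \nu=as-w\tau,$$
$$\Pi(a,w)=(a-\sigma\tau)^2+(w-\sigma s)^2,\qquad D(w)=\frac{w^2}{1+w^2},$$
$$\Delta=\frac1{1+w^2}-\frac1T,\qquad V=\Delta-\frac{\Delta^2}2.$$
Note that $\tau^2\le a^2/T$. If $a>0$, then $V>0$, and also $\nu>0$ because $a^2s^2>a^2w^2/T\ge w^2\tau^2$. Write $\omega_m=\sqrt{\ln m/m}$.

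**Lemma 1.** Fix $(a,w)\in\mathcal A$ with $\tau>0$, fix $\eta>0$, and let $\delta=(1+\eta)\sqrt V\omega_m$. For all large $m$ there is a code of rate $R$ with $\epsilon_m\le m^{-1/2}$ and
$$\|U\|^2=\Pi(a,w)+\frac{2\sigma s\nu}\tau\,\delta+O(m^{-1/2}),\qquad \|X-\widehat X\|^2\le D(w)+O(m^{-1/2}).$$
Moreover, $|U|^2/m\to\Pi(a,w)$ in probability, and $|\widehat X|\le a\sqrt m+|Y|$.

*Proof.* Let $\Omega(t)$ be the probability that the first coordinate of a uniform unit vector exceeds $t\in[0,1)$. For $m\ge3$,
$$\frac{(1-t^2)^{m/2}}{2m}\le\Omega(t)\le(1-t^2)^{(m-2)/2}. \tag{5}$$
For the lower bound, the density of this coordinate is at least $\frac12x(1-x^2)^{(m-3)/2}$ on $[0,1]$. The upper bound is the probability that the squares of the first two coordinates sum to more than $t^2$.

*The code.* Put $s_m=s\exp(\delta)$ and $\tau_m=\sqrt{1-s_m^2}$. Give each message a bin of $L=\lceil m^2s_m^{-m}\rceil$ independent uniform unit vectors. The encoder selects the vector $u$ in bin $M$ having the largest inner product with $G$. It writes
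$$G/|G|=tu+\sqrt{1-t^2}\,v,$$
where $v$ is a unit vector orthogonal to $u$, and sets $X=\sqrt m\,(au+wv)$. The decoder selects the vector $\widehat u$ in the whole codebook having the largest inner product with $Y$. It outputs the bin of $\widehat u$ and
$$\widehat X=\frac{\sqrt m\,a\widehat u+w^2Y}{1+w^2}.$$

*Encoding.* By (5), $\Pr(t<\tau_m)\le\exp(-m/2)$, and
$$\Pr\big(t\ge0,\ \sqrt{1-t^2}<s_mm^{-3/(m-2)}\big)\le Ls_m^{m-2}m^{-3}=O(1/m).$$
Outside these two events,
$$at+w\sqrt{1-t^2}=a\tau_m+ws_m+O(\omega_m^2)=a\tau+ws-\frac{s\nu}\tau\delta+O(\omega_m^2). \tag{6}$$

*Decoding.* Condition on $M$, $G$, $Z$, the selected index and $u$, and suppose $t\ge0$. Codewords in other bins remain uniform. Each other codeword in bin $M$ is uniform on a set containing a hemisphere, so its density is at most twice the uniform density. If $u\cdot Y>0$, then (5) bounds the conditional probability of $\widehat u\ne u$ by
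$$2L\lceil2^{mR}\rceil\exp(-(m-2)\Lambda),\qquad \Lambda=-\tfrac12\ln\left(1-\frac{(u\cdot Y)^2}{|Y|^2}\right). \tag{7}$$

Let $Z_\perp$ be the component of $Z$ orthogonal to $u$ and $v$. The variables
$$\xi_1=u\cdot Z/\sqrt m,\qquad \xi_2=v\cdot Z/\sqrt m,\qquad \xi_3=(|Z_\perp|^2-m+2)/m$$
are independent. Outside an event of probability $O(1/m)$, all three are at most $K\omega_m$ in absolute value. In that case $u\cdot Y>0$, and
$$\Lambda=\tfrac12\ln\left(1+\frac{(a+\xi_1)^2}{(w+\xi_2)^2+1-2/m+\xi_3}\right)=\Lambda_0+\xi+O(\omega_m^2),$$
where $\Lambda_0=\frac12\ln\frac T{1+w^2}$ and $\xi=\frac aT\xi_1-\Delta w\xi_2-\frac\Delta2\xi_3$.

We have $a^2/T^2+\Delta^2w^2+\Delta^2/2=V$. The Gaussian and chi-squared moment generating functions therefore give
$$\ln\mathbb E\exp(-mx\xi)\le m(Vx^2/2+Kx^3)$$
for small $x>0$. By the Chernoff bound,
$$\Pr\big(\xi<-(1+\eta/2)\sqrt V\omega_m\big)\le(1+o(1))\,m^{-(1+\eta/2)^2/2}=o(m^{-1/2}).$$
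Also $\ln(2L\lceil2^{mR}\rceil)=m(\Lambda_0-\delta)+O(\ln m)$. Outside the exceptional events, (7) is thus at most $\exp(-\frac\eta2\sqrt{Vm\ln m}+O(\ln m))$.

*Costs.* We can consequently fix a codebook for which, with probability at least $1-m^{-1/2}$, both (6) and $\widehat u=u$ hold. The claims about $U$ follow from $\mathbb E\big||G|/\sqrt m-1\big|=O(m^{-1/2})$ and
$$\frac{|U|^2}m=a^2+w^2+\sigma^2\frac{|G|^2}m-2\sigma\frac{|G|}{\sqrt m}\left(at+w\sqrt{1-t^2}\right).$$
When $\widehat u=u$, the error $X-\widehat X$ equals $(\sqrt m\,wv-w^2Z)/(1+w^2)$, a vector with $\|\cdot\|^2=D(w)$. In all cases $|X-\widehat X|^2/m\le K(1+\big||Z|^2/m-1\big|)$. Decoding failures therefore contribute $O(m^{-1/2})$. ∎

**Theorem 2.** For every $R\ge0$ and $P\ge r-1$,
$$MMSE(P,R)=\Phi(P,R)=\min\{D(w):(a,w)\in\mathcal A,\ \Pi(a,w)\le P\}. \tag{8}$$

*Proof.* Call the last expression $\Phi'$. By Theorem 1, it suffices to prove $MMSE\le\Phi'\le\Phi$.

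*The achievability.* Let $\Pi(a,w)\le P$. If $P=0$, then $R=0$ and $(a,w)=(0,\sigma)$, and $U=0$ attains $D(\sigma)$.

Suppose $P>0$, and fix $\theta>0$. Increase $a$ slightly so that $\tau>0$ and $\Pi(a,w)<P+\theta$. Use the code of Lemma 1, but replace $U$ by zero whenever $|U|^2>m(P+\theta)$, and whenever $G_1$ lies in a fixed half-line of probability $\theta/(P+\theta)$. The expected power is now at most $P$ for each message.

A replacement has probability at most $\theta/P+o(1)$, which bounds the added error probability. On replacement, $|X-\widehat X|\le|S|+a\sqrt m+|S+Z|$. By Cauchy–Schwarz, the added distortion is at most $K\sqrt\theta+o(1)$, with $K$ independent of $\theta$. Letting $\theta\to0$ sufficiently slowly with $m$ gives $MMSE(P,R)\le D(w)$.

*The match with the converse.* Let $c$ attain the minimum in (2), and put $N=P-(\sigma-c)^2$ and $T=1+N+c^2$. If $\psi_r(c,N)\ge0$, take $r'=r$. Otherwise choose $r'\in(r,1+N]$ with $\psi_{r'}(c,N)=0$, which is possible because $\psi_{1+N}(c,N)\ge0$. Set
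$$x=\frac{c\sqrt N+\sqrt{T(1+N-r')/r'}}{1+N},\qquad s'=\frac1{\sqrt{1+x^2}},\qquad \tau'=xs',$$
$$a=c\tau'+\sqrt N s',\qquad w=cs'-\sqrt N\tau'.$$
Then $1+a^2+w^2=T$ and $a\tau'+ws'=c$. Completing the square,
$$\frac{1+w^2}{s'^2}=1+x^2+(c-\sqrt Nx)^2=\frac T{1+N}+(1+N)\Big(x-\frac{c\sqrt N}{1+N}\Big)^2=\frac T{r'}.$$
It follows that
$$\frac w{\sqrt{1+w^2}}=(c-\sqrt Nx)\sqrt{r'/T}=\psi_{r'}(c,N)=\psi_r(c,N)^+.$$
So $(a,w)\in\mathcal A$ and $D(w)=\Phi(P,R)$. If $r'=r$, then $(s,\tau)=(s',\tau')$. If $r'>r$, then $w=0$ and $\tau\ge\tau'$. In both cases $a\tau+ws\ge c$, and hence $\Pi(a,w)\le(\sigma-c)^2+N=P$. ∎

### C. The price of finite blocklength

By Theorem 2, $J_\infty(R)$ is the minimum over $\mathcal A$ of the continuous, coercive function
$$j(a,w)=k^2\Pi(a,w)+D(w).$$
For the rest of this section, $(a,w)$ is a minimizer, and $T,s,\tau,\nu,\Delta,V$ are evaluated there. If $R>0$, then necessarily $a>0$.

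**Theorem 3.** If $a=0$, then $J_m(R)=J_\infty(R)$ for every $m$. If $a>0$, then $\tau>0$ and, as $m\to\infty$,
$$J_m(R)=J_\infty(R)+(\lambda+o(1))\sqrt{\frac{V\ln m}m},\qquad \lambda=\frac{2k^2\sigma s\nu}\tau>0. \tag{9}$$

For the zero-rate case, put $k_c(\sigma)=0$ when $\sigma\le\frac12$. When $\sigma>\frac12$, let $d_c\in(0,1)$ solve $\sigma^2(1-d_c^2)(2-d_c)^2=1$, and put $k_c(\sigma)=(1+d_c)\sqrt{d_c(2-d_c)}$. This is the curve found for $m=1$ by Lu and Li [10], whose parameter is $1-d_c$.

**Corollary 2.** In the vector Witsenhausen problem, a linear strategy is optimal in every dimension if $k\ge k_c(\sigma)$. If $k<k_c(\sigma)$, let $(y,d)$ be the unique positive solution of
$$(y-\sigma)(1+d)y^2=\sigma,\qquad d(1+d)^2y=k^2\sigma. \tag{10}$$
Then
$$J_\infty(0)=k^2\Big((y-\sigma)^2-1+\frac{2\sigma}{(1+d)y}\Big)+d^2, \tag{11}$$
$$J_m(0)-J_\infty(0)\ \sim\ d(1+d)\sqrt{2\big(1-(d^2+y^{-2})^2\big)}\ \sqrt{\frac{\ln m}m}.$$

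We first check that a minimizer with $a>0$ is interior to $\mathcal A$. If $\tau=0$, raising $a$ by a small $x$ raises $\tau$ by order $\sqrt x$ and changes $s$ by $O(x)$, which lowers $j$. So $\tau>0$. If $w=0$, then $\partial_wj=-2k^2\sigma s<0$. So $w>0$. Both partial derivatives therefore vanish:
$$2k^2(a-\sigma\tau)-\frac{\lambda a}T=0,\qquad 2k^2(w-\sigma s)+\frac{2w}{(1+w^2)^2}+\lambda w\Delta=0. \tag{12}$$

Assume $a>0$ in the next two lemmas. For an arbitrary encoder of finite power, define
$$J(X)=k^2\|X-\sigma G\|^2+D_X,\qquad \Gamma(X)=\tfrac1m D_{\rm KL}\big(P_Y\,\|\,\mathcal N(0,TI_m)\big),$$
$$\rho=\mathbb E[Z\mid Y],\qquad C=\frac a\nu(sX-wG),\qquad \rho_*=\frac{Y-C}{1+w^2}.$$
In the code of Lemma 1, $C$ is approximately the codeword $\sqrt m\,au$. The next lemma implies that every nearly optimal code allows $C$ to be recovered from $Y$.

**Lemma 2.** There is $\kappa>0$ such that, for every $m$ and every encoder of finite power,
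$$J(X)-J_\infty(R)+\frac\lambda2\ln\frac r{r_X}\ \ge\ \lambda\Gamma(X)+\kappa\|\rho-\rho_*\|^2. \tag{13}$$

*Proof.* Put
$$p=\frac a\tau,\qquad b=\frac ws,\qquad \beta=1+w^2-psw,\qquad e_0=\frac rT=\frac{s^2}{1+w^2}.$$
Then $p-\beta b=(1+w^2)\nu/(\tau s)$, and
$$k^2\Big(1-\frac\sigma p\Big)=\frac\lambda{2T},\qquad k^2\sigma(p-\beta b)=\frac\lambda{2e_0},\qquad \lambda\beta=2e_0pb. \tag{14}$$
The first identity is the first equation of (12), and the second is the definition of $\lambda$. For the third, subtract $w/a$ times the first equation of (12) from the second. This gives
$$\frac{2w}{(1+w^2)^2}=\lambda\Big(\frac1{ps}-\frac w{1+w^2}\Big)=\frac{\lambda\beta}{ps(1+w^2)},$$
as required. In particular $\beta>0$.

Let $\widehat G=\mathbb E[G\mid Y]$, $c=\langle X,G\rangle$ and $t=\langle\widetilde X,\widetilde G\rangle$. Since $\widetilde Z=-\widetilde X$ and $\langle G,Z\rangle=0$, we have $\langle\widehat G,\rho\rangle=t$. Also $\langle Y,\widehat G\rangle=c$ and $\langle Y,\rho\rangle=1$. The vectors
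$$A=Y-p\widehat G-\beta\rho,\qquad B=\widetilde X-b\widetilde G$$
and the cost therefore satisfy
$$\begin{aligned}
\|A\|^2&=T_X+p^2(1-e_X)+\beta^2(1-D_X)-2pc-2\beta+2p\beta t,\\
\|B\|^2&=D_X-2bt+b^2e_X,\\
J(X)&=k^2(\sigma^2-1+T_X-2\sigma c)+D_X.
\end{aligned}$$
We claim that
$$J(X)-J_\infty(R)=\frac\lambda2\Big(\frac{T_X}T+\frac{e_X}{e_0}-2\Big)+\frac{k^2\sigma}p\|A\|^2+\frac{k^2\sigma\beta}b\|B\|^2. \tag{15}$$
Both sides are affine in $(T_X,e_X,D_X,t,c)$, and their linear coefficients agree by (14). To compare constants, substitute
$$(T_X,e_X,D_X,t,c)=\Big(T,\ e_0,\ D(w),\ \frac{sw}{1+w^2},\ a\tau+ws\Big).$$
The expression for $J(X)$ becomes $j(a,w)$, and that for $\|B\|^2$ becomes zero. The expression for $\|A\|^2$ becomes
$$(a-p\tau)^2+\frac{(1+w^2-psw-\beta)^2}{1+w^2}=0.$$
This proves (15).

By the first inequality in (3) and $\ln x\le x-1$,
$$2\Gamma(X)=\ln T+\frac{T_X}T-1-\frac2mI(X;Y)\le\frac{T_X}T+\frac{e_X}{e_0}-2+\ln\frac r{r_X}.$$
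Finally, substituting $\widetilde X=X-Y+\rho$ gives
$$B+\frac bpA=\frac{(1+w^2)\nu}{as}(\rho-\rho_*).$$
So the last two terms of (15) dominate a positive multiple of $\|\rho-\rho_*\|^2$. ∎

The second lemma is a one-sided continuity estimate for entropy, in the spirit of [15].

**Lemma 3.** Let $(X,X')$ be square integrable and independent of $Z$, and let $\rho'=\mathbb E[Z\mid X'+Z]$. Then
$$\Gamma(X)-\Gamma(X')\ge\langle X-X',\,X'/T-\rho'\rangle-\tfrac12\|X-X'\|^2.$$

*Proof.* Write the density of $X'+Z$ as $\exp(-f)$. Differentiating the Gaussian convolution gives $\nabla f(X'+Z)=\rho'$ and
$$\nabla^2f(y)=I_m-\mathrm{Cov}(X'\mid X'+Z=y)\preceq I_m.$$
By Gibbs' inequality and Taylor's theorem,
$$h(X+Z)\le\mathbb Ef(X+Z)\le h(X'+Z)+m\langle X-X',\rho'\rangle+\tfrac m2\|X-X'\|^2.$$
Up to an additive constant, $\Gamma(X)=\|X\|^2/(2T)-h(X+Z)/m$. The claim follows from $\|X\|^2-\|X'\|^2\ge2\langle X-X',X'\rangle$. ∎

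*Proof of Theorem 3.* If $a=0$, then $R=0$ and $j(0,w)$ is the cost of the linear strategy $X=wG$. Corollary 1 and Theorem 2 show that no strategy does better in any dimension. Now assume $a>0$.

*The achievability.* Lemma 1 gives
$$J_m(R)\le J_\infty(R)+(1+\eta)\lambda\sqrt V\omega_m+O(m^{-1/2})$$
for every $\eta>0$.

*The converse.* Take codes with $\epsilon_m\le m^{-1/2}$ and $J(X)\le J_m(R)+1/m$. Then $\|X\|$ is bounded. The achievability, (1) and Lemma 2 give
$$\Gamma(X)=O(\omega_m),\qquad \|\rho-\rho_*\|^2=O(\omega_m). \tag{16}$$
By (1) and Lemma 2 again, it suffices to prove, for each fixed $\eta\in(0,1)$, that
$$\Gamma(X)\ge(1-\eta-o(1))\sqrt V\omega_m. \tag{17}$$

*Step 1: inner products concentrate.* Random variables in this step converge in $L^1$. For small fixed $x>0$, the Donsker–Varadhan inequality with reference law $\mathcal N(0,TI_m)$ gives
$$x\,\mathbb E\big||Y|^2-mT\big|\le m\Gamma(X)+\ln2+Kmx^2.$$
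Dividing by $mx$, and letting $m\to\infty$ and then $x\to0$, shows that $|Y|^2/m\to T$.

If $W$ is independent of $Z$, then $\mathbb E|W\cdot Z|\le\sqrt m\,\|W\|$. Hence $Y\cdot Z/m\to1$ and $\rho_*\cdot Z/m\to q$, where $q=1/(1+w^2)$. By (16), also $\rho\cdot Z/m\to q$. Conditioning on $Y$ contracts $L^1$, so $Y\cdot\rho/m\to1$ and $|\rho|^2/m\to q$. Using (16) once more, the random Gram matrix of $(Y,\rho_*,Z)/\sqrt m$ converges to
$$\begin{pmatrix}T&1&1\\1&q&q\\1&q&1\end{pmatrix}.$$
Define
$$F=X/T-q(X-C)=Y/T-\rho_*+\Delta Z,$$
which is a function of $(X,G)$. Since $X=Y-Z$ and $C=Y-\rho_*/q$, we obtain
$$|F|^2/m\to\Delta-\Delta^2,\qquad X\cdot F/m\to\Delta,\qquad |C|^2/m\to a^2. \tag{18}$$

*Step 2: a change of measure.* Put
$$\theta=\frac{(1-\eta)\omega_m}{\sqrt V},\qquad \gamma=\frac{\theta\Delta}2,\qquad X'=\frac{X-\theta F}{1+\gamma},\qquad Y^\dagger=(1+\gamma)(X'+Z).$$
The vector $X'$ is the output of a valid encoder. Both $\|X'-X\|$ and $\|Y^\dagger-Y\|$ are $O(\theta)$.

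Let $\mathbb P$ and $\mathbb P^\dagger$ be the laws of $(M,G,X,Y)$ and $(M,G,X,Y^\dagger)$. Given $(M,G,X)$, the two outputs have laws $\mathcal N(X,I_m)$ and $\mathcal N(X-\theta F,(1+\gamma)^2I_m)$. So $\ln(d\mathbb P^\dagger/d\mathbb P)$, evaluated at $(M,G,X,Y^\dagger)$, equals
$$\ell=m\Big(\gamma+\frac{\gamma^2}2-\ln(1+\gamma)\Big)+\frac{\theta^2}2|F|^2+\Big(\gamma+\frac{\gamma^2}2\Big)(|Z|^2-m)-(1+\gamma)\theta F\cdot Z.$$
The first term is $m\gamma^2(1+o(1))$, and the last two are $O(\sqrt{\ln m})$ in $L^1$. By (18), $\ell=m\theta^2V/2+o(\ln m)$ in $L^1$. Thus $\ell/\ln m\to(1-\eta)^2/2$ in probability. Splitting on the event $\ell>\frac{1-\eta}2\ln m$, we get for every measurable set $\mathcal E$
$$\mathbb P^\dagger(\mathcal E)\le o(1)+m^{(1-\eta)/2}\,\mathbb P(\mathcal E). \tag{19}$$

*Step 3: the encoder $X'$ is nearly optimal.* Define $\widehat C(y)=y-\mathbb E[Z\mid Y=y]/q$, so that $\widehat C(Y)-C=(\rho_*-\rho)/q$. Let $\mathcal E$ be the set on which
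$$\widehat M(y)\ne M\qquad\text{or}\qquad|\widehat C(y)-C|^2>m/\ln m.$$
By (16) and Markov's inequality, $\mathbb P(\mathcal E)=O(\omega_m\ln m)$. Hence $\mathbb P^\dagger(\mathcal E)\to0$ by (19). In particular, $M$ can be decoded from $X'+Z$, and (1) gives $\ln(r/r_{X'})\le o(1)$.

Let $\overline C$ be the projection of $\widehat C(Y^\dagger)$ onto the centered ball of radius $2a\sqrt m$. By (18), this ball contains $C$ with probability tending to one. So $|\overline C-C|^2/m\to0$ in probability. This variable is dominated by $8a^2+2|C|^2/m$, which converges in $L^1$. Therefore $\|\overline C-C\|\to0$.

Since $q(Y^\dagger-\overline C)$ is a function of $X'+Z$,
$$D_{X'}\le\|Z-q(Y^\dagger-\overline C)\|^2=\|Z-\rho_*\|^2+o(1)=D_X+o(1).$$
Thus $J(X')\le J_\infty(R)+o(1)$. Apply Lemma 2 to $X'$. Its vector $\rho_*$ differs from that of $X$ by $O(\theta)$ in norm, so $\rho'=\mathbb E[Z\mid X'+Z]$ satisfies
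$$\|\rho'-\rho_*\|\to0. \tag{20}$$

*Step 4: comparison of entropies.* The vector $X-X'=\theta(F+\Delta X/2)/(1+\gamma)$ is independent of $Z$, and $X/T-\rho_*=F-qZ$. Lemma 3, $\Gamma(X')\ge0$, (20) and (18) now give
$$\Gamma(X)\ge\langle X-X',F\rangle-o(\theta)=\theta\Big(\Delta-\Delta^2+\frac{\Delta^2}2\Big)-o(\theta)=\theta V-o(\theta).$$
This is (17). ∎

*Proof of Corollary 2.* At $R=0$, put $y=\sqrt T$ and $d=w/\sqrt{1+w^2}$. Then
$$a\tau+ws=y-\frac1{(1+d)y},\qquad \frac{s\nu}\tau=\frac1{(1+d)y}\quad(a>0).$$
So $j$ is the right side of (11). This function is strictly convex on $y>0$, $d>-1$, and its stationarity equations are (10). The condition $a>0$ reads $z+d^2<1$, where $z=y^{-2}$. A minimizer with $a>0$ is interior, so one exists exactly when (10) has a positive solution with $z+d^2<1$.

Rewrite (10) as
$$\frac1\sigma=\sqrt z\Big(1+\frac z{1+d}\Big),\qquad k^2=d(1+d)(1+d+z).$$
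For fixed $\sigma$, the first equation makes $z$ a continuous increasing function of $d\ge0$. The second then makes $k$ increase from $0$ to $\infty$ with $d$, so the positive solution is unique. If $\sigma\le\frac12$, then $z\ge1$ already at $d=0$. Otherwise $z+d^2$ reaches $1$ exactly at $d=d_c$, where $k=k_c(\sigma)$. Hence $a>0$ if and only if $k<k_c(\sigma)$.

In that case (10) gives $\lambda=2d(1+d)$, while $\Delta=1-d^2-y^{-2}$ and $2V=1-(1-\Delta)^2$. Substitute these into (9). ∎

## IV. Numerical results

The improvement over [1] is easiest to see at the least power that supports the message, $P=r-1$. There $c=\sigma$ is the only choice in (2), and Theorem 2 gives
$$MMSE(P,R)=\frac{\sigma^2}{(1+P)(1+P+\sigma^2)}.$$
In Theorem 1 of [1], take $\sigma_{SU}=0$ and bound the supremum over $\gamma$ by Cauchy–Schwarz. This shows that the lower bound of [1] is at most
$$\frac{\sigma^2(\sqrt{1+P}-\sqrt P)^2}{1+P+\sigma^2}.$$
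The true distortion is therefore larger by a factor of at least $\big(1+\sqrt{P/(1+P)}\big)^2$, for every $\sigma$. This factor is about $2.91$ at the rate $R=0.5$ plotted in [1], and it tends to $4$ as $R\to\infty$.

For the usual Witsenhausen benchmark $k=0.2$, $\sigma=5$, equations (10) give $y\approx5.180$ and $d\approx0.0360$. By Corollary 2, the limiting cost is about $0.0371$, and the coefficient of $\sqrt{\ln m/m}$ is about $0.0527$.

An example with exact values is $\sigma=12/7$, $k^2=21/16$, for which $(y,d)=(2,\frac12)$ and
$$J_m(0)=\frac{61}{112}+\Big(\frac{3\sqrt6}8+o(1)\Big)\sqrt{\frac{\ln m}m}.$$
These expansions are asymptotic, and we have not quantified the $o(1)$ term at small $m$.
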